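\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fc}{\mathfrak c}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}

\title[The Skorokhod problem for censored jumps]{On the reflected process behind Neumann problems for censored Hamilton-Jacobi equations}
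\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the controlled process associated with Neumann problems for nonlocal Hamilton-Jacobi equations of censored type. It is driven by a stable noise of order $\sigma$ whose jumps are suppressed when they would leave the domain, so the jump coefficient is neither continuous nor monotone. For $\sigma\in(1,2)$ we prove that the corresponding Skorokhod problem has a pathwise unique strong solution in every bounded $W^{2,\infty}$ domain, for every bounded random drift which is Lipschitz in the state. The solution is stable with respect to its starting point, it is the limit of the natural truncation scheme, and its reflection term vanishes. The threshold is sharp: for every $\sigma\le1$ we construct a bounded control on the half-line for which pathwise uniqueness fails. As an application we solve the Neumann problem by optimal control.
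\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the stochastic process which underlies the problem
\begin{equation}\label{pide}
\begin{cases}
u-\cI[u]+H(x,Du)=0&\text{in }\Omega,\\
\frac{\partial u}{\partial n}=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $H$ is a Bellman Hamiltonian, $n$ is the exterior unit normal, and
\begin{equation}\label{op}
\cI[u](x)=\lim_{h\to0}\int_{|z|>h,\ x+j(x,z)\in\Ob}[u(x+j(x,z))-u(x)]\,\mu(dz)
\end{equation}
is a censored operator of order $\sigma\in(0,2)$. The model case $j(x,z)=z$, $\mu(dz)=|z|^{-N-\sigma}dz$ is the regional fractional Laplacian. If $\Pi$ is a Poisson measure with intensity $dt\,\mu(dz)$, the state equation is formally
\begin{equation}\label{formal}
dX_t=b(X_t,\alpha_t)\,dt+\int j(X_{t-},z)\one_{\{X_{t-}+j(X_{t-},z)\in\Ob\}}\Pi(dt,dz)-n(X_t)\,dk_t,
\end{equation}
where $\alpha$ is the control and $k$ grows only on $\partial\Omega$.

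For diffusions, the theory of Lions and Sznitman \cite{LS} (see also \cite{Sa,BL}) shows that the reflected trajectory is determined by the noise and is the limit of the natural approximations. Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} asked what remains of this picture for jump processes. They derived several nonlocal Neumann problems in a half space by truncating the small jumps, and found the censored model with $\sigma\ge1$ to be the hardest one. Ghilli \cite{Gh} proved that \eqref{pide} is well posed in general domains when $\sigma<1$ and the gradient term dominates. We refer to \cite{BGJ} for the normal projection model and to \cite{QT} for recent work on censored Hamilton-Jacobi equations. These papers work with the generator and do not construct the process.

On the probabilistic side, Bogdan, Burdzy and Chen \cite{BBC} showed that the censored stable process reaches the boundary of a bounded Lipschitz domain exactly when $\sigma>1$. They continued it beyond that time by means of a Dirichlet form. Guan and Ma \cite{GM} identified the generator of this reflected process and gave its semimartingale decomposition. These constructions are in law and rely on symmetry. Other reflection rules for stable processes are studied in \cite{BK,BF}. To our knowledge, pathwise uniqueness for \eqref{formal} with $\sigma>1$ was not known, even in one dimension and without drift. The usual criteria for jump equations require a continuous coefficient, or monotonicity of the landing point with respect to the starting point; see \cite{Ba,Fo,FL,LP}. Both fail here. A jump may be accepted by one of two nearby trajectories and refused by the other, and then they are thrown far apart.

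Our main result, Theorem \ref{main}, is the analogue of the Lions-Sznitman theorem for \eqref{formal} in the whole range $\sigma\in(1,2)$. It needs no convexity of the domain, no isotropy of the noise and no condition on the direction of the drift. Theorem \ref{counter} shows that pathwise uniqueness fails for every $\sigma\le1$. Thus the strongly singular case, which is the difficult one for \eqref{pide}, is the one in which the state equation is well posed for all controls.

The proof doubles the variables. We construct a function $F(x,y)$, comparable to $|x-y|^q$, which is a supersolution for two trajectories driven by the same noise. Powers of the distance are a familiar tool for stable equations \cite{Ba,Fo}, but $|x-y|^q$ itself does not work here. Moreover we need $q>\sigma-1$, because otherwise $F$ may pick up a local time on the boundary. Such an exponent exists because of an exact computation on the half-line (Lemma \ref{mass}): the measure $|x-y|^{-\nu}dx\,dy$ is strictly excessive for the two-point motion when $1\le\nu\le\sigma$. The correspondence between the exponents is $q=\nu+\sigma-2$, so there is room above $\sigma-1$ precisely when $\sigma>1$. An explicit measure for a two-point motion was used for random piecewise isometries by Gorodetski and Kleptsyn \cite{GK}. To pass to curved domains we borrow two ideas from \cite{Gh}: we penalize $|d(x)-d(y)|$ separately from $|x-y|$, where $d$ is the distance to the boundary, and we rectify the boundary inside the nonlocal term.

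\subsection{Organization of the paper}
Section \ref{sec:ass} contains the assumptions and the notion of solution, and Section \ref{sec:res} the statements. The half-line is treated in Section \ref{sec:key}. We prove Theorem \ref{main} in Section \ref{sec:proof} and Theorem \ref{counter} in Section \ref{sec:counter}. Section \ref{sec:appl} gives the application to \eqref{pide}. Four technical lemmas are proved in the Appendix.

\section{Assumptions and definition of solutions}\label{sec:ass}
We fix a filtered probability space satisfying the usual conditions. It carries a measure $\Pi$ on $(0,\infty)\times\R^N$ which is Poisson with respect to the filtration, with intensity $dt\,\mu(dz)$. We assume the following.
\begin{enumerate}
\item[(O)] $\Omega\subset\R^N$ is a bounded domain of class $W^{2,\infty}$.
\item[(M)] $\mu(dz)=K(z)\,dz$, where $K$ is even, positive, homogeneous of degree $-N-\sigma$, and Lipschitz on the unit sphere.
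\item[(J)] $j(x,z)=a(x)z$, where $a$ is a Lipschitz map from $\Ob$ to the invertible matrices.
\item[(L)] For each $x\in\Ob$, $b(t,x)$ is a predictable process with values in $\R^N$. For some constant $B$, $|b(t,x)|\le B$ and $|b(t,x)-b(t,y)|\le B|x-y|$.
\end{enumerate}
Assumption (L) covers the controlled drifts $b(x,\alpha_t)$. Except in Theorem \ref{counter} and its proof, we take $\sigma\in(1,2)$. The letters $c,C$ denote positive constants which depend only on $\Omega,K,a,B$ and on the exponents involved. We write
\[
J(x,z)=j(x,z)\one_{\{x+j(x,z)\in\Ob\}} .
\]

\begin{defn}\label{def}
Let $h\ge0$ and $x\in\Ob$. A solution of (S$_h$) starting from $x$ is an adapted pair $(X,k)$ with the following properties. The process $X$ is c\`adl\`ag with values in $\Ob$. The process $k$ is continuous and nondecreasing, $k_0=0$, and $\int\one_\Omega(X_s)\,dk_s=0$. Finally,
\begin{equation}\tag{S$_h$}
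X_t=x+\int_0^tb(s,X_s)\,ds-\int_0^tn(X_s)\,dk_s+\int_0^t\!\int_{|z|>h}J(X_{s-},z)\,\Pi(ds,dz).
\end{equation}
For $h=0$ the last term is a principal value: it is the limit as $h'\downarrow0$ of the integrals over $|z|>h'$, in probability and uniformly on bounded time intervals.
\end{defn}

For $h>0$ there are finitely many jumps in finite time. Between them, (S$_h$) is the Skorokhod problem for an ordinary differential equation. It therefore has a unique solution, which is constructed path by path \cite{LS,Sa}. This is the truncation scheme of \cite{BCGJ}.

\begin{oss}
We use a regularized signed distance $d$. It belongs to $W^{2,\infty}(\R^N)$, is positive in $\Omega$ and negative outside $\Ob$, and $|d|$ is comparable to $\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. Moreover $Dd=-n$ on $\partial\Omega$, $d$ is smooth in $\Omega$, and
\begin{equation}\label{d3}
|D^3d|\le C/d\quad\text{in }\Omega .
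\end{equation}
To construct it, start from a function $d_0$ with all these properties except smoothness and \eqref{d3}. Take a fine Whitney decomposition of $\Omega$ with partition of unity $(\phi_i)$, as in \cite[Chapter VI]{St}. Let $\ell_i$ be the affine Taylor polynomial of $d_0$ at the centre of the $i$-th cube. Set $d=\sum\phi_i\ell_i$ in $\Omega$ and $d=d_0$ outside. On each cube the relevant $\ell_i$ differ from $d_0$ by $O(d_0^2)$, and their gradients differ from $Dd_0$ by $O(d_0)$. This gives all the properties.
\end{oss}

Let $r_1$ be such that $x+j(x,z)\notin\Ob$ whenever $x\in\Ob$ and $|z|>r_1$. Put $\zeta_x(z)=d(x+j(x,z))-d(x)$ and $p_x=a(x)^TDd(x)$. Then
\begin{equation}\label{zeta}
|\zeta_x(z)|\le C|z|,\qquad|\zeta_x(z)-p_x\cdot z|\le C|z|^2,\qquad|\zeta_x(z)-\zeta_y(z)|\le C|x-y||z|,
\end{equation}
the last inequality for $|z|\le r_1$. We fix a small constant $c_0\in(0,1)$ such that $|\zeta_x(z)|\le|z|/(2c_0)$. In particular, jumps with $|z|\le c_0d(x)$ are never censored.

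We write $\cI_h$ for the operator \eqref{op} restricted to $|z|>h$, with $\cI_0=\cI$. Since $\mu$ is even and $\sigma>1$, the mean jump is
\[
\beta_h(x)=\int_{|z|>h}J(x,z)\,\mu(dz)=-\int_{|z|>h,\ x+j(x,z)\notin\Ob}j(x,z)\,\mu(dz).
\]
The last expression also defines $\beta=\beta_0$ in $\Omega$. For $\phi\in W^{2,\infty}(\R^N)$ we have
\begin{equation}\label{Iphi}
\cI_h[\phi]=\beta_h\cdot D\phi+O(\|\phi\|_{W^{2,\infty}}).
\end{equation}
Our processes have no continuous martingale part, so It\^o's formula extends to such $\phi$ by mollification. Finally, for $x\in\partial\Omega$ we set
\[
\gamma(x)=\int_{j(x,z)\cdot n(x)>1}j(x,z)\,\mu(dz).
\]
This vector is continuous in $x$ and $\gamma\cdot n>0$. It is a multiple of $n$ when $K$ is radial and $a(x)$ is a multiple of the identity.

\section{Main results}\label{sec:res}

\begin{thm}[Existence, uniqueness and stability]\label{main}
Let $\sigma\in(1,2)$ and assume \textup{(O), (M), (J), (L)}.
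\begin{enumerate}
\item[(i)] For every $x\in\Ob$, equation \textup{(S$_0$)} has a solution on the given space, and any two solutions are indistinguishable. Moreover $k\equiv0$ and $\int_0^\infty\one_{\partial\Omega}(X_t)\,dt=0$ almost surely.
\item[(ii)] There are $q\in(\sigma-1,1)$, constants $C,h_0>0$, and functions $\varpi_T\ge0$ with $\varpi_T(0)=\varpi_T(0+)=0$, all depending only on $\Omega,K,a,B$, with the following property. Let $h,h'\in[0,h_0]$. Let $X$ solve \textup{(S$_h$)} from $x$ and let $Y$ solve \textup{(S$_{h'}$)} from $y$. Then for all $r,T>0$
\begin{equation}\label{stab}
\PP\Big(\sup_{t\le T}|X_t-Y_t|>r\Big)\le r^{-q}\big(Ce^{CT}|x-y|^q+\varpi_T(h+h')\big).
\end{equation}
\end{enumerate}
\end{thm}

In particular the truncation scheme converges to the solution, uniformly with respect to the starting point and the drift. The solution is therefore strong: it is adapted to the filtration generated by $\Pi$ and $b$.

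\begin{oss}
Take $b=0$, $a=\mathrm{Id}$ and $K(z)=|z|^{-N-\sigma}$. The Dirichlet forms of the truncated processes then increase to the regional form with domain $H^{\sigma/2}(\Omega)$. By monotone convergence of forms \cite{Si}, the solution of (S$_0$) has the $L^2$ semigroup of the reflected stable process of \cite{BBC,GM}. Theorem \ref{main} thus realizes that process as a function of the free stable process.
\end{oss}

\begin{thm}[Sharpness]\label{counter}
Let $\sigma\in(0,1]$, $\Omega=(0,\infty)$, $j(x,z)=z$ and $\mu(dz)=|z|^{-1-\sigma}dz$. On a suitable filtered probability space there are a bounded predictable drift $b(t)$, independent of the state, and two solutions $(X,0)$, $(Y,0)$ of \textup{(S$_0$)} starting from $0$, such that
\[
\PP(X_t\ne Y_t)>0\quad\text{for all small }t>0 .
\]
If $\sigma<1$, one can take $|b|\le1$.
\end{thm}

The solutions separate at arbitrarily small times, so the phenomenon is local at the boundary. For $\sigma<1$ the example has control set $[-1,1]$ and $b(x,\alpha)=\alpha$, which is within the scope of the comparison principle of \cite{Gh}. The drift is random in an essential way. We make no claim about deterministic drifts when $\sigma\le1$.

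We now return to \eqref{pide}. Let $\mathcal A$ be a compact metric space. Let $b(x,\alpha)$ and $l(x,\alpha)$ be continuous on $\Ob\times\mathcal A$, with $b$ Lipschitz in $x$ uniformly in $\alpha$. Set
\[
H(x,p)=\sup_{\alpha\in\mathcal A}\{-b(x,\alpha)\cdot p-l(x,\alpha)\},\qquad
u_h(x)=\inf_\alpha\E\int_0^\infty e^{-t}l(X_t,\alpha_t)\,dt .
\]
The infimum is over the $\mathcal A$-valued processes which are predictable for the natural filtration of $\Pi$, and $X$ solves (S$_h$) from $x$ with drift $b(\cdot,\alpha_t)$.

\begin{cor}\label{cor}
Let $\sigma\in(1,2)$ and assume \textup{(O), (M), (J)}. Then $u=u_0$ is continuous on $\Ob$, and $u_h\to u$ uniformly as $h\to0$. Moreover $u$ is a viscosity solution of
\[
u-\cI[u]+H(x,Du)=0\ \text{ in }\Omega,\qquad\gamma\cdot Du=0\ \text{ on }\partial\Omega,
\]
in the following sense. If $\phi\in C^2(\R^N)$ and $u-\phi$ attains its maximum over $\Ob$ at $x_0$, then
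\[
u-\cI[\phi]+H(x_0,D\phi)\le0\ \text{ at }x_0\ \text{ if }x_0\in\Omega,\qquad\gamma\cdot D\phi\le0\ \text{ at }x_0\ \text{ if }x_0\in\partial\Omega .
\]
The opposite inequalities hold at minimum points.
\end{cor}

For radial $K$ and scalar $a$, this is problem \eqref{pide}, with the boundary condition in the strong form used in \cite{BCGJ}.

\section{A preliminary key lemma}\label{sec:key}
Two points $d_1,d_2>0$ of the half-line which are driven by the same noise have the generator
\[
\cG\varphi(d_1,d_2)=\PV\int_\R\big[\varphi(d_1+s\one_{\{d_1+s\ge0\}},\,d_2+s\one_{\{d_2+s\ge0\}})-\varphi(d_1,d_2)\big]\frac{ds}{|s|^{1+\sigma}} .
\]
Write $m=\min(d_1,d_2)$ and $\eta=|d_1-d_2|$. If $\varphi=\eta^qg(m/\eta)$, then by scaling
\begin{equation}\label{scal}
\cG\varphi=\eta^{q-\sigma}(Lg+\cR g)(m/\eta),
\end{equation}
where
\begin{align*}
Lg(m)&=\PV\int_0^\infty\frac{g(t)-g(m)}{|t-m|^{1+\sigma}}\,dt,\\
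\cR g(m)&=\int_m^{m+1}\Big[|1-r|^q\,g\Big(\frac{\min(m,m+1-r)}{|1-r|}\Big)-g(m)\Big]\frac{dr}{r^{1+\sigma}} .
\end{align*}
The operator $L$ accounts for the jumps accepted by both points, and $\cR$ for those accepted only by the larger one. Recall from \cite{BBC} that $Lm^\lambda=\fc(\lambda)m^{\lambda-\sigma}$ for $-1<\operatorname{Re}\lambda<\sigma$, where
\begin{equation}\label{symb}
\fc(\lambda)=\PV\int_0^\infty\frac{t^\lambda-1}{|t-1|^{1+\sigma}}\,dt=\int_0^1\frac{(t^\lambda-1)(1-t^{\sigma-1-\lambda})}{(1-t)^{1+\sigma}}\,dt .
\end{equation}
The second formula follows by substituting $1/t$ for $t$ on $(1,\infty)$. On $(-1,\sigma)$ the function $\fc$ is strictly convex and vanishes at $0$ and $\sigma-1$. In particular $\fc>0$ on $(\sigma-1,\sigma)$.

\begin{lem}\label{key}
Let $\sigma\in(1,2)$. There is $\kappa>0$ such that $q=\sigma-1+\kappa$ satisfies $q+\kappa<1$ and the following holds, with $W(m)=\min(m^q,m^{-\kappa})$. There is $g\in C^\infty(0,\infty)$ with
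\[
c\le g\le C,\qquad|m^ig^{(i)}(m)|\le C_iW(m)\ \ (i\ge1),\qquad Lg+\cR g\le-m^{-\sigma}W .
\]
\end{lem}

The sign comes from the following identity.

\begin{lem}\label{mass}
Let $\sigma-1<q\le2\sigma-2$ and $q<1$. Let $g$ be bounded and continuous on $[0,\infty)$, with $|g(m)-g(0)|\le Cm^q$. Then $\cR g\in L^1(0,\infty)$ and
\[
\int_0^\infty\cR g\,dm=-\int_0^\infty w(\rho)\,\bar g(\rho)\,d\rho,\qquad\bar g(\rho)=\int_0^\rho g,
\]
where $w$ is a strictly positive function independent of $g$.
\end{lem}

\begin{proof}
For $r\le\frac12$ the bracket in $\cR g$ is $O(r+m^q)$. It is $O((1+m)^q)$ in general. Since $q>\sigma-1$, the double integral in $(m,r)$ converges absolutely.

Restrict it to $r>\eps$ and integrate first in $m$, over $(r-1)_+<m<r$. Put $\nu=q+2-\sigma\in(1,\sigma]$. The term $g(m)$ gives
\[
\int_\eps^\infty\frac{\bar g(r)-\bar g((r-1)_+)}{r^{1+\sigma}}\,dr=\int_\eps^\infty\frac{\bar g(\rho)\,d\rho}{\rho^{1+\sigma}}-\int_0^\infty\frac{\bar g(\rho)\,d\rho}{(1+\rho)^{1+\sigma}} .
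\]
For the other term we use $\rho=r/(1-r)$ when $r<1$, and $\rho=1/(r-1)$ when $r>1$. This gives
\begin{align*}
\int_\eps^1(1-r)^{q+1}\,\bar g\Big(\frac r{1-r}\Big)\frac{dr}{r^{1+\sigma}}&=\int_{\eps/(1-\eps)}^\infty\frac{\bar g(\rho)\,d\rho}{\rho^{1+\sigma}(1+\rho)^\nu},\\
\int_1^\infty(r-1)^{q+1}\,\bar g\Big(\frac1{r-1}\Big)\frac{dr}{r^{1+\sigma}}&=\int_0^\infty\frac{\bar g(\rho)\,d\rho}{\rho^{\nu}(1+\rho)^{1+\sigma}} .
\end{align*}
Replacing the limit $\eps/(1-\eps)$ by $\eps$ costs $O(\eps^{2-\sigma})$. Letting $\eps\to0$, we obtain the identity with
\[
w(\rho)=\rho^{-1-\sigma}\big[1-(1-t)^\nu-t^{1+\sigma}-t^{1+\sigma-\nu}(1-t)^\nu\big],\qquad t=\frac\rho{1+\rho} .
\]
Since $1<\nu\le\sigma$, the bracket is larger than $1-(1-t)-t^2-t(1-t)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We identify functions of $m$ with functions of $s=\log m$, and set $\tilde L=m^\sigma L$ and $\tilde\cR=m^\sigma\cR$. Then $\tilde Le^{\lambda s}=\fc(\lambda)e^{\lambda s}$ and $W=\min(e^{qs},e^{-\kappa s})$. Convolutions are taken in the variable $s$.

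\step{1}{A Green kernel.}
For real $\theta$ and $\xi$,
\[
\operatorname{Re}\fc(\theta+i\xi)=\fc(\theta)-\int_0^\infty\frac{t^\theta(1-\cos(\xi\log t))}{|t-1|^{1+\sigma}}\,dt .
\]
The integral is positive for $\xi\neq0$. It is at least $c|\xi|^\sigma$ for $|\xi|\ge1$, locally uniformly in $\theta$. So the only zeros of $\fc$ in $0\le\operatorname{Re}\lambda\le\sigma-1$ are the simple zeros $0$ and $\sigma-1$. We fix $\kappa\in(0,\sigma-1]$ so small that $q+\kappa<1$ and that the same is true in the strip $-2\kappa\le\operatorname{Re}\lambda\le q+\kappa$.

Let $\theta_1=(\sigma-1)/2$ and
\[
U(s)=-\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\theta_1}\frac{e^{\lambda s}}{\fc(\lambda)}\,d\lambda .
\]
The integral converges absolutely, so $|U(s)|\le Ce^{\theta_1s}$.

For $0<r\le1$ write $\Delta_rU(s)=U(s+r)-U(s)$. Its integrand contains the factor $e^{\lambda r}-1$. This factor removes the pole at $0$ and is bounded by $Cr^{\theta_1}(1+|\lambda|)^{\theta_1}$. Since $\sigma-\theta_1>1$, we may move the line of integration to $\operatorname{Re}\lambda=-2\kappa$, to $\operatorname{Re}\lambda=0$ and to $\operatorname{Re}\lambda=q+\kappa$. We find
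\begin{equation}\label{U}
\begin{aligned}
|\Delta_rU(s)|&\le Cr^{\theta_1}\min(1,e^{-2\kappa s}),\\
|\Delta_rU(s)-a_re^{(\sigma-1)s}|&\le Cr^{\theta_1}\min(e^{(q+\kappa)s},e^{(\sigma-1)s}).
\end{aligned}
\end{equation}
Here $a_r=O(r)$ comes from the residue at $\sigma-1$. For $s>0$ the second estimate follows from the first.

\step{2}{Inversion of $\tilde L$.}
Let $\cY$ be the Banach space of continuous $f$ with norm $\sup|f|/W$. Let $\cX$ be the space of functions $g$ with finite norm
\[
|g|_{s=0}|+\sup_{s\in\R,\ 0<r\le1}\frac{|\Delta_rg(s)|}{r^{\theta_1}W(s)} .
\]
An element of $\cX$ is bounded and approaches its limits at $s=\pm\infty$ at the rate $W$. For $f\in\cY$ put
\[
\ell(f)=\int_\R e^{(1-\sigma)s}f\,ds,\qquad f^\circ=f-\frac{\ell(f)}{\ell(W)}W,\qquad\cS f=\ell(f)+U*f^\circ .
\]
The first line of \eqref{U} and the bound $|f^\circ|\le C\|f\|e^{-\kappa s}$ give $|\Delta_r\cS f|\le C\|f\|r^{\theta_1}e^{-\kappa s}$. Since $\ell(f^\circ)=0$, we have $e^{(\sigma-1)s}*f^\circ=0$. So the second line of \eqref{U} and the bound $|f^\circ|\le C\|f\|e^{qs}$ give $|\Delta_r\cS f|\le C\|f\|r^{\theta_1}e^{qs}$. Also $|U*f^\circ|\le C\|f\|e^{\theta_1s}$. Hence $\cS:\cY\to\cX$ is bounded, and $\cS f\to\ell(f)$ as $s\to-\infty$.

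Let $(\varrho_n)$ be standard mollifiers and $g_n=\varrho_n*\cS f$. All derivatives of $g_n$ of positive order in $s$ are $O(W)$, and
\begin{equation}\label{Lgn}
\tilde Lg_n=-\varrho_n*f^\circ .
\end{equation}
Indeed $e^{-\theta_1s}f^\circ$ is integrable. So $g_n-\ell(f)$ is an inverse Laplace integral on $\operatorname{Re}\lambda=\theta_1$ with a rapidly decreasing integrand, and $\tilde L$ can be applied under the integral sign.

\step{3}{A maximum principle.}
We claim that if $g=\cS f$ and $f^\circ-\tilde\cR g\ge0$, then $g\ge0$.

Let $\chi$ be bounded, Lipschitz and nondecreasing. Let $L_\eps$ be the operator $L$ restricted to $|t-m|>\eps$. Since $dg_n/dm\in L^1(0,\infty)$ and $\sigma>1$, we may symmetrize:
\[
\int_0^\infty\chi(g_n)L_\eps g_n\,dm=-\frac12\iint_{|t-m|>\eps}\frac{(\chi(g_n(t))-\chi(g_n(m)))(g_n(t)-g_n(m))}{|t-m|^{1+\sigma}}\,dt\,dm\le0 .
\]
Splitting the integral at $|t-m|=m/2$ shows that $|L_\eps g_n|\le C_nm^{-\sigma}W$. This bound is integrable because $q>\sigma-1$. We let $\eps\to0$, use \eqref{Lgn}, let $n\to\infty$, and finally let $\chi\to-\one_{(-\infty,0)}$. We obtain $\int_{\{g<0\}}m^{-\sigma}f^\circ\,dm\le0$, and hence $\int_{\{g<0\}}\cR g\,dm\le0$.

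For $g_-=\max(-g,0)$, the definition of $\cR$ gives $\cR g_-\ge-\one_{\{g<0\}}\cR g$. Thus $\int\cR g_-\,dm\ge0$. By Lemma \ref{mass} this forces $g_-=0$.

\step{4}{The Fredholm alternative.}
Let $g$ be in the unit ball of $\cX$. If $m\le\frac14$ and $r\le\frac12$, the bracket in $\cR g$ is $O(r+r^{\theta_1}m^q)$. Therefore
\[
|\tilde\cR g|\le C(m+m^{q+\theta_1})\ \text{ for }m\le\tfrac14,\qquad|\tilde\cR g|\le Cm^{q-1}\ \text{ for }m\ge\tfrac14 .
\]
Since $q+\kappa<1$, the quotient $\tilde\cR g/W$ tends to $0$ as $s\to\pm\infty$, uniformly on the ball. The ball is precompact for uniform convergence on $\R$, and uniform convergence of $g$ implies locally uniform convergence of $\tilde\cR g$. Hence $\tilde\cR:\cX\to\cY$ is compact.

It follows that $f\mapsto f^\circ-\tilde\cR\cS f$ is a compact perturbation of the identity of $\cY$. If $f$ is in its kernel, Step 3 applied to $\pm f$ gives $\cS f=0$. Then $\ell(f)=0$ and $f^\circ=0$, so $f=0$. The map is therefore onto. We choose $f$ with
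\[
f^\circ-\tilde\cR\cS f=3W .
\]
By Step 3, $\cS f\ge0$.

\step{5}{Smoothing.}
The function $f^\circ/W$ is continuous and tends to $3$ as $s\to\pm\infty$. So $\varrho_n*f^\circ\to f^\circ$ in $\cY$. Since $\ell(\varrho_n*f^\circ)=0$, we have $g_n-\cS f=\cS(\varrho_n*f^\circ-f^\circ)\to0$ in $\cX$. By \eqref{Lgn}, $(\tilde L+\tilde\cR)g_n\le-2W$ for large $n$. Since $g_n\ge0$ and $|\tilde\cR1|\le CW$, adding a small positive constant to $g_n$ gives the required function.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We take $q,\kappa,W,g$ from Lemma \ref{key} and fix exponents
\[
\sigma-1<\theta_0<\theta<q .
\]
Let $\Psi_0(m,\eta)=\eta^qg(m/\eta)$, with $\Psi_0(m,0)=0$. Every derivative of $\Psi_0$ with respect to $(\log m,\log\eta)$ is $O(\eta^q)$. Moreover
\begin{equation}\label{dm}
|\partial_m^i\Psi_0|\le C\eta^qW(m/\eta)m^{-i}\le Cm^{q-i},\qquad i=1,2 .
\end{equation}
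In particular $\varphi(d_1,d_2)=\Psi_0(\min(d_1,d_2),|d_1-d_2|)$ is $q$-H\"older on $[0,\infty)^2$.

\subsection{The test function}
Let $\lambda\in(0,1]$. For $x,y\in\Ob$ we write
\begin{gather*}
d_1=d(x),\qquad d_2=d(y),\qquad m=\min(d_1,d_2),\qquad\eta=|d_1-d_2|,\\
\delta=(|x-y|^2+\lambda^2)^{1/2} .
\end{gather*}
These quantities are bounded, and $\eta\le C\delta$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty]$. Define
\[
\Phi=\Psi(m,\eta,\delta):=\Psi_0(m,\eta)\,\chi\Big(\frac\eta{\delta m}\Big),\qquad\psi=M-d_1^\theta-d_2^\theta,
\]
where $M=1+2(1+\max d)^\theta$ and $\Phi=0$ when $\eta=0$. The cut-off acts where $\eta$ is of order $\delta m$ or less. This is the size of the fluctuation of $\eta$ caused by the curvature of the boundary and by the variation of $a$. It also makes $\Phi$ smooth in $\Omega\times\Omega$.

For $x,y\in\Omega$ and vectors $b_1,b_2$ with $|b_i|\le B$ and $|b_1-b_2|\le B|x-y|$, set
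\[
\cL F=b_1\cdot D_xF+b_2\cdot D_yF+\PV\int[F(x+J(x,z),y+J(y,z))-F(x,y)]\,\mu(dz).
\]
All estimates below are uniform in $b_1,b_2$.

\begin{prop}\label{lyap}
There are $C_0,C_*>0$, independent of $\lambda$, such that $F=\delta^q\psi+C_0\Phi$ satisfies
\[
\delta^q\le F\le C\delta^q,\qquad\cL F\le C_*F\quad\text{in }\Omega\times\Omega .
\]
\end{prop}

\begin{proof}
The first claim is clear, since $0\le\Phi\le C\eta^q$. Put
\[
\cE=m^{q-\sigma}\min(1,\eta/m).
\]
Since $q+\kappa<1$, we have $\cE\le\eta^qm^{-\sigma}W(m/\eta)\le\eta^qm^{-\sigma}$.

Let $\Sigma$ be the set of $z$ accepted by exactly one of the two points. For $z\in\Sigma$, \eqref{zeta} gives $c_0m<|z|\le r_1$ and $|d(y+j(y,z))|\le\eta+C\delta|z|$. Hence Lemma \ref{thin} yields
\begin{equation}\label{kick}
\int_\Sigma|z|^q\,\mu(dz)\le C\cE+C\delta m^{q-\sigma} .
\end{equation}

\step{1}{Small jumps.}
Let $|z|\le c_0m$. A subscript $z$ indicates evaluation at $(x+j(x,z),y+j(y,z))$. Put $e_z=\zeta_y(z)-\zeta_x(z)$. If $c_0$ is small enough, then
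\[
|d_{i,z}-d_i|\le m/2,\qquad\delta/2\le\delta_z\le2\delta,\qquad|e_z|\le\delta m .
\]
Moreover, for $\iota=1,2$,
\begin{equation}\label{small}
|D_z^\iota d_{i,z}|\le Cm^{1-\iota},\qquad|D_z^\iota\delta_z|\le C\delta,\qquad|D_z^\iota e_z|\le C\delta m^{1-\iota} .
\end{equation}
Only the bound on $D_z^2e_z$ needs comment. It follows from \eqref{d3} if $|x-y|\le cm$, and from the boundedness of $D^2d$ otherwise. Similarly, the derivatives of $d_i$, $\delta$ and $d_2-d_1$ in the direction $(b_1,b_2)$ are $O(1)$, $O(\delta)$ and $O(\delta)$.

\step{2}{A rough bound.}
We show that
\begin{equation}\label{rough}
\cL\Phi\le C(\eta+\delta m)^qm^{-\sigma} .
\end{equation}
All derivatives of $\Psi$ with respect to $(\log m,\log\eta,\log\delta)$ are $O(\eta^q)$, and $\Psi$ vanishes for $\eta\le\delta m$. On the set of $|z|\le c_0m$ where $\eta_z\ge\delta_zm_z$, \eqref{small} shows that the $z$-derivatives of order $\iota\le2$ of these three logarithms are $O(m^{-\iota})$. So $|D_z^2\Phi_z|\le C(\eta+\delta m)^qm^{-2}$, and the small jumps satisfy \eqref{rough}. In the same way the drift term is $O(\eta^q/m)$.

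After a jump with $|z|>c_0m$ which both points accept, $\Phi\le C(\eta+\delta|z|)^q$. After a jump in $\Sigma$, $\Phi\le C(\eta^q+|z|^q)$. Integrating these bounds and using \eqref{kick}, we obtain \eqref{rough}.

\step{3}{The gain coming from the half-line.}
We show that
\begin{equation}\label{fine}
\cL\Phi\le-c\,\cE+C\delta^qm^{q-\sigma} .
\end{equation}
Let $r_0\le r_1$ and $t_0$ be as in Lemma \ref{rect}, and let $t_1\le t_0$ be a small constant chosen below. If $\eta<3\delta m$ or $m>t_1$, then $\eta\le C\delta m$, and \eqref{fine} follows from \eqref{rough}.

Assume now that $\eta\ge3\delta m$ and $m\le t_1$. By symmetry, take $d_1=m$. We have $\Phi\le\varphi(d(\cdot),d(\cdot))$ everywhere, with equality near $(x,y)$. So it is enough to estimate $\cL$ applied to $\varphi(d(\cdot),d(\cdot))$. Its jump part is the integral of $G(\zeta_x(z),\zeta_y(z))$, where
\[
G(s,t)=\varphi(d_1+s\one_{\{d_1+s\ge0\}},\,d_2+t\one_{\{d_2+t\ge0\}})-\varphi(d_1,d_2).
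\]
We call a term \emph{admissible} if it is at most $C\delta^qm^{q-\sigma}$.

\smallskip
(a) The jumps with $|z|\ge r_0$ give an admissible term. Indeed, if both points accept the jump, then $G\le C\delta^q$. Moreover $G$ is bounded, and $\Sigma$ has Lebesgue measure $O(\delta)$.

\smallskip
(b) For $|z|<r_0$ we replace $G(\zeta_x,\zeta_y)$ by $G(\zeta_x,\zeta_x)$. If $|z|\le c_0m$, the difference is
\[
Q(z)=e_z\int_0^1\partial_\eta\Psi_0(d_{1,z},\eta+\tau e_z)\,d\tau .
\]
By \eqref{small} and $\eta\ge3\delta m$, the $z$-derivatives of order $\iota\le2$ of the integral are $O(\eta^{q-1}m^{-\iota})$. Hence $|D^2Q|\le C\delta m\,\eta^{q-1}m^{-2}\le C(\delta m)^qm^{-2}$. Since $Q(0)=0$, its principal value integral is admissible.

Now let $|z|>c_0m$. If $d_2+\zeta_x$ and $d_2+\zeta_y$ are both nonnegative or both negative, the difference is $O((\delta|z|)^q)$, by \eqref{zeta} and the H\"older continuity of $\varphi$. Its integral is admissible. Otherwise the difference is $O(|z|^q)$, and $|d(y+j(y,z))|\le C\delta|z|$. By Lemma \ref{thin} with $\ell=0$, its integral is again admissible.

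\smallskip
(c) We apply Lemma \ref{rect} to $f(s)=G(s,s)$. The function $f$ satisfies
\[
|f(s)|\le\begin{cases}C\eta^q\min(1,|s|/m)&\text{if }s\ge-m,\\ C|s|^q&\text{if }-m-\eta\le s<-m,\\0&\text{if }s<-m-\eta .\end{cases}
\]
So the error in that lemma is at most $C\eta^qm^{1-\sigma}+C\eta m^{q-\sigma}$, which is admissible. By \eqref{scal} and Lemma \ref{key}, the main term is
\[
A(x)\,\cG\varphi(d_1,d_2)\le-c\,\eta^qm^{-\sigma}W(m/\eta).
\]

\smallskip
(d) By \eqref{dm}, the drift term is at most $C\eta^qW(m/\eta)m^{-1}+C\delta\eta^{q-1}$. The second summand is admissible, because $\eta\ge\delta m$. The first is absorbed by half of the main term if $t_1^{\sigma-1}$ is small enough. This proves \eqref{fine}.

\step{4}{Conclusion.}
We write the increment of $\delta^q\psi$ at a jump as $\delta^q\Delta\psi+\psi'\Delta(\delta^q)$, where $\psi'$ is the new value of $\psi$. By Lemma \ref{power} with $h=\eps=0$,
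\[
\delta^q\cL\psi\le\delta^q(C-cm^{\theta-\sigma}).
\]
For the second term there are three cases.
\begin{itemize}
\item On $\Sigma$ it is $O(|z|^q)$, and we use \eqref{kick}.
\item If both points accept the jump and $|z|>c_0m$, it is $O(\delta^q|z|)$. This contributes $O(\delta^qm^{1-\sigma})$.
\item If $|z|\le c_0m$, it is a linear function of $z$ plus $O(\delta^q|z|^{1+\theta})$. This contributes $O(\delta^q)$, since $1+\theta>\sigma$.
\end{itemize}
The drift acting on $\delta^q$ gives $O(\delta^q)$. Altogether,
\[
\cL(\delta^q\psi)\le C\cE+\delta^q(Cm^{q-\sigma}-cm^{\theta-\sigma}).
\]
We choose $C_0$ so that, by \eqref{fine}, the terms in $\cE$ cancel. Since $\theta<q$, we obtain
\[
\cL F\le\delta^q(Cm^{q-\sigma}-cm^{\theta-\sigma})\le C_*\delta^q\le C_*F .\qedhere
\]
\end{proof}

\subsection{From the test function to the process}
Let $h_0=c_0t_0/2$, and let $\tilde\Pi$ be the compensated Poisson measure.

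\begin{lem}\label{occ}
Let $0\le h\le h_0$, and let $(X,k)$ solve \textup{(S$_h$)}. Then
\begin{equation}\label{semi}
\begin{aligned}
X_t=x&+\int_0^t(b(s,X_s)+\beta_h(X_s))\,ds-\int_0^tn(X_s)\,dk_s\\
&+\int_0^t\!\int_{|z|>h}J(X_{s-},z)\,\tilde\Pi(ds,dz).
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{occeq}
\E\int_0^T(d(X_t)+h)^{\theta_0-\sigma}dt\le C(1+T),\qquad\E k_T\le C(1+T)h^{1-\theta_0} .
\end{equation}
\end{lem}

\begin{proof}
For $h>0$, \eqref{semi} is immediate. Let $h=0$. The compensated integrals over $|z|>h'$ converge in $L^2$ as $h'\to0$. So, along a sequence $h'\to0$, the integrals $\int_0^t\beta_{h'}(X_s)\,ds$ converge uniformly on $[0,T]$ almost surely.

By Lemma \ref{beta}, there is $r>0$ such that
\[
\beta_{h'}(x)\cdot Dd(x_0)\ge c(d(x)+h')^{1-\sigma}-C\quad\text{whenever }|x-x_0|\le r .
\]
Since the path is c\`adl\`ag, $[0,T)$ is a finite union of intervals $[t_i,t_{i+1})$ on which $|X_s-X_{t_i}|\le r$. Monotone convergence on each interval gives $\int_0^Td(X_s)^{1-\sigma}ds<\infty$. Then \eqref{semi} follows by dominated convergence.

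Now apply It\^o's formula to $(d+\eps)^{\theta_0}$, with $\eps=h/c_0$ if $h>0$ and with any small $\eps>0$ if $h=0$. Lemma \ref{power} and the identity $-n\cdot Dd=1$ give
\[
c\,\E\int_0^T(d(X_t)+\eps)^{\theta_0-\sigma}dt+\theta_0\eps^{\theta_0-1}\E k_T\le C(1+T).
\]
This is \eqref{occeq}, after letting $\eps\to0$ when $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step{1}{Regularization at the boundary.}
Fix $\lambda$. For $\eps\in(0,1]$, let $F^\eps$ be obtained from $F$ by replacing $(d_1,d_2)$ with $(d_1+\eps,d_2+\eps)$. Then $\delta^q\le F^\eps\le C\delta^q$, and $F^\eps$ is the restriction to $\Ob\times\Ob$ of a function in $W^{2,\infty}(\R^{2N})$.

As a function of $(d_1,d_2,\delta)$, $F$ has derivatives of order $\iota=1,2$ bounded by $C_\lambda m^{\theta-\iota}$. For the derivatives of $\Psi_0$ in $m$, this is \eqref{dm}. For the other terms of $\Psi$, use that $\eta\ge\lambda m$ on the support of $\chi$, and that $\eta\le Cm$ on the support of $\chi'$. The same bounds hold for $F^\eps$, uniformly in $\eps$, and they imply a uniform $\theta$-H\"older bound. Splitting the jumps at $|z|=c_0m$, we find
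\[
|\cL F^\eps|\le C_\lambda m^{\theta-\sigma} .
\]
Also $F^\eps\to F$ uniformly, and in $C^2_{\rm loc}(\Omega\times\Omega)$. So $\cL F^\eps\to\cL F$ locally uniformly. Since $\theta_0<\theta$, Proposition \ref{lyap} yields
\begin{equation}\label{reg}
\cL F^\eps-C_*F^\eps\le\omega_\lambda(\eps)\,m^{\theta_0-\sigma},\qquad\text{with }\omega_\lambda(\eps)\to0\text{ as }\eps\to0 .
\end{equation}

\step{2}{Proof of \eqref{stab}.}
Let $\cL_{h,h'}$ be the operator $\cL$ in which $x$ uses only the jumps $|z|>h$ and $y$ only the jumps $|z|>h'$. Put
\[
\tilde m=\min(d_1+h,d_2+h'),\qquad\rho=2(h+h')/c_0 .
\]
As in \eqref{Iphi}, Lemma \ref{beta} gives $|\cL_{h,h'}F^\eps|\le C_{\lambda,\eps}\tilde m^{1-\sigma}$. Where $\tilde m<\rho$, this is at most $C_{\lambda,\eps}\rho^{1-\theta_0}\tilde m^{\theta_0-\sigma}$.

Where $\tilde m\ge\rho$, we have $m\ge\tilde m/2$ and $h+h'\le c_0m$. There the omitted jumps are not censored, so $|\cL_{h,h'}F^\eps-\cL F^\eps|\le C_{\lambda,\eps}(h+h')^{2-\sigma}$. Together with \eqref{reg} and $1-\theta_0<2-\sigma$, this gives, wherever $\tilde m>0$,
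\[
\cL_{h,h'}F^\eps-C_*F^\eps\le\big(C\omega_\lambda(\eps)+C_{\lambda,\eps}(h+h')^{1-\theta_0}\big)\tilde m^{\theta_0-\sigma} .
\]

Let $\tau\le T$ be a stopping time. We apply It\^o's formula to $e^{-C_*t}F^\eps(X_t,Y_t)$, using \eqref{semi}. The last display and the two reflection terms are controlled by \eqref{occeq}. We obtain
\[
e^{-C_*T}\,\E|X_\tau-Y_\tau|^q\le C|x-y|^q+C\lambda^q+C(1+T)\big(\omega_\lambda(\eps)+C_{\lambda,\eps}(h+h')^{1-\theta_0}\big).
\]
The infimum over $(\lambda,\eps)$ of the last two terms is a function of $h+h'$ which vanishes at $0$ and is continuous there. Taking $\tau=T\wedge\inf\{t:|X_t-Y_t|>r\}$ gives \eqref{stab}.

The case $h=h'=0$, $x=y$ is pathwise uniqueness. By \eqref{occeq}, any solution of (S$_0$) has $k\equiv0$ and spends no time on $\partial\Omega$.

\step{3}{Existence.}
By \eqref{stab}, the solutions $X^h$ of (S$_h$) starting from $x$ converge in probability as $h\to0$, uniformly on bounded intervals. The limit $X$ is adapted and c\`adl\`ag, with values in $\Ob$. We pass to a sequence along which the convergence is almost sure, and take the limit in \eqref{semi}.

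By \eqref{occeq}, the reflection term tends to $0$. By Fatou's lemma, $\E\int_0^Td(X_t)^{\theta_0-\sigma}dt<\infty$. Hence $\beta_h(X^h_t)\to\beta(X_t)$ almost everywhere in $(t,\omega)$. By Lemma \ref{beta} and \eqref{occeq}, this sequence is bounded in $L^p(dt\,d\PP)$ with $p=(\sigma-\theta_0)/(\sigma-1)>1$. So it converges in $L^1$.

For each $x'\in\Ob$, the map $J(\cdot,z)$ is continuous at $x'$ for almost every $z$. Also $|J|\le C\min(1,|z|)$. So the martingale terms converge in $L^2$.

Thus $X$ satisfies \eqref{semi} with $h=0$ and $k=0$. Finally $\int_0^T|\beta_h(X_s)-\beta(X_s)|\,ds\to0$ by dominated convergence. This gives the principal value form required in Definition \ref{def}.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec:counter}
Here $\sigma\in(0,1]$. The idea is that a bounded drift is now strong enough to hold two trajectories at a depth of several times their distance. At such a depth, every jump accepted by only one of them increases the distance. We use the notation $\cG,m,\eta$ of Section \ref{sec:key}. The formula for $L$ on powers remains valid.

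\step{1}{A feedback.}
Fix $p\in(0,\sigma/2)$. For constants $A,\eps>0$, let
\begin{gather*}
\Gamma=\cosh\Big(p\log\frac m{8\eta}\Big),\qquad\mathsf b=-A\min(m,1)^{1-\sigma}\tanh\Big(p\log\frac m{8\eta}\Big),\\
\Lambda_\pm=\eta^{\pm p}(\pm1-\eps\Gamma).
\end{gather*}
We first check that
\begin{equation}\label{Gb}
|\cG\eta^{\pm p}|+|\cG(\eta^{\pm p}\Gamma)|\le Cm^{-\sigma}\eta^{\pm p}\Gamma .
\end{equation}
By scaling take $\eta=1$, so that $\Gamma$ is comparable to $m^p+m^{-p}$. The jumps accepted by both points are handled by \eqref{symb}. The other jumps lead to the pair $\{m,w\}$, $0<w<1$, at rate $(m+1-w)^{-1-\sigma}dw$. Their total rate is at most $m^{-\sigma}/\sigma$.

If $m\ge2$, the new value of $\eta^{\pm p}\Gamma$ is at most $Cm^{2p}w^{-p}$, and the rate is at most $m^{-1-\sigma}dw$. If $m\le2$, the new value is at most $C(|m-w|^{-2p}+m^{-p}+w^{-p})$. In this case the rate has a bounded density unless $m\le\frac14$ and $w\ge\frac12$, and there the new value is at most $Cm^{-p}$. Since $2p<1$ and $\Gamma\ge1$, \eqref{Gb} follows.

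When $4\le m/\eta\le16$, each jump accepted by only one point multiplies $\eta$ by at least $3$. Therefore $\pm\cG\eta^{\pm p}\ge cm^{-\sigma}\eta^{\pm p}\Gamma$ in this range. For $m\le1$,
\[
\mathsf b\,\partial_m\Lambda_\pm=\eps Ap\,m^{-\sigma}\eta^{\pm p}\,\Gamma\tanh^2\Big(p\log\frac m{8\eta}\Big).
\]
The last factor is bounded below outside that range. We choose first $\eps\in(0,1)$ small and then $A$ large. The operator $\cG'=\cG+\mathsf b\,\partial_m$ then satisfies
\begin{equation}\label{Gp}
\cG'\Lambda_\pm\ge cm^{-\sigma}\eta^{\pm p}\Gamma\ \text{ if }m\le1,\qquad|\cG'\Lambda_\pm|\le Cm^{-\sigma}\eta^{\pm p}\Gamma\ \text{ if }m\ge1 .
\end{equation}

\step{2}{Trajectories starting close to each other.}
Let $(X^n,Y^n)$ start from $(8/n,9/n)$ and solve (S$_0$) with the common drift $b^n_t=\mathsf b(X^n_{t-},Y^n_{t-})$ and with $k=0$. On compact subsets of $\{m>0,\ \eta>0\}$ the feedback is Lipschitz and small jumps are not censored. So the pair is well defined until it has left every such compact set.

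Let $f(x)=(1+x^2)^p-1$. Since $2p<\sigma$ and $f'(x)=O(x)$ near $0$, the function $\cI[f]+A|f'|$ is bounded above. Hence, for all the stopping times $\tau$ used to localize,
\begin{equation}\label{mom}
\E\big[f(X^n_{t\wedge\tau})+f(Y^n_{t\wedge\tau})\big]\le C(t+n^{-2}).
\end{equation}
The function $V=-\Lambda_-$ satisfies $V\ge\eta^{-p}+cm^{-p}$, and $\cG'V\le CV$ by \eqref{Gp}. So $e^{-Ct}V$ is a nonnegative local supermartingale along the pair. Together with \eqref{mom}, this shows that the pair is defined for all times.

Next, $\Lambda_+\le\eta^p$, and $\Lambda_+\ge0$ at the starting point. Since $\eta^p\Gamma$ is comparable to $m^p+\eta^{2p}m^{-p}$, \eqref{Gp} gives
\[
\cG'\Lambda_+\ge c(1+m^{p-\sigma})-C(f(d_1)+f(d_2)).
\]
We apply It\^o's formula with localization. By \eqref{mom}, $\eta^p$ is uniformly integrable, and we get
\begin{equation}\label{sep}
ct+c\,\E\int_0^t\min(X^n_s,Y^n_s)^{p-\sigma}ds\le\E|X^n_t-Y^n_t|^p+Ct(t+n^{-2}).
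\end{equation}

\step{3}{Passage to the limit.}
Label the atoms $(t_i,z_i)$ of $\Pi$ by their dyadic shell in $z$ and their order of arrival in that shell. The $t_i$ are then stopping times. Let $Z$ be the symmetric stable process with these jumps. Put $B^n_t=\int_0^tb^n_s\,ds$ and $\xi^n_i=\one_{\{X^n_{t_i-}+z_i<0\}}$. Then
\[
X^n_t=\frac8n+B^n_t+Z_t+\sum_{t_i\le t}|z_i|\,\xi_i^n .
\]
The same holds for $Y^n$, with $9/n$ and marks $\xi_i'^n$. By \eqref{mom} and \eqref{sep},
\begin{equation}\label{tail}
\E\sum_{t_i\le T,\ |z_i|\le h}|z_i|\,\xi^n_i=\E\int_0^T\!\!\int_0^h\one_{\{r>X^n_s\}}r^{-\sigma}dr\,ds\le C_Th^{1-p},
\end{equation}
and likewise for $Y^n$.

The variables $\Xi^n=(B^n,(\xi^n_i),(\xi'^n_i))$ take values in a compact metric space. So a subsequence converges stably \cite{JM}. This means that there is a variable $\Xi=(B,(\xi_i),(\xi_i'))$, on an extension of the probability space, such that $\E G(\Pi,\Xi^n)\to\E G(\Pi,\Xi)$ for every bounded measurable $G$ which is continuous in its second argument.

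Let $\mathcal F_t$ be generated by $\Pi$ and $B$ up to time $t$, and by the marks of the atoms with $t_i\le t$. The restriction of $\Pi$ to $(t,\infty)$ is independent of $\mathcal F_t$, because the corresponding identities hold for each $n$ and pass to the limit. So $\Pi$ is Poisson for the usual augmentation of $(\mathcal F_t)$. The Lipschitz process $B$ has a predictable derivative $b$ with $|b|\le A$.

Define $X_t=B_t+Z_t+\sum_{t_i\le t}|z_i|\xi_i$, and define $Y$ in the same way with the marks $\xi_i'$. The sums restricted to $|z_i|>h$ are continuous in $\Xi$. The bound \eqref{tail} is uniform in $n$ and passes to the limit. Hence $(X^n_t,Y^n_t)$ and $(\xi^n_i,X^n_{t_i-}+z_i)$ converge in law to the corresponding limit objects.

It follows that $X\ge0$. It also follows that $X_{t_i-}+z_i\le0$ if $\xi_i=1$, and $X_{t_i-}+z_i\ge0$ if $\xi_i=0$. Equality has probability zero, because $X_{t-}$ is predictable and $\mu$ has no atoms. Thus $\xi_i=\one_{\{X_{t_i-}+z_i<0\}}$, and $(X,0)$ solves (S$_0$) from $0$ with drift $b$. The same is true of $(Y,0)$. By \eqref{mom} and \eqref{sep},
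\[
\E|X_t-Y_t|^p\ge ct-Ct^2,
\]
which is positive for small $t$.

Finally, the scaling $X_t\mapsto rX_{t/r^\sigma}$ preserves the law of the noise and multiplies the bound on the drift by $r^{1-\sigma}$. For $\sigma<1$ this gives $|b|\le1$. \qed

\begin{oss}
The drifts $b^n$ are adapted to the noise. So \eqref{sep} shows that for $\sigma\le1$ the stability estimate \eqref{stab} fails even within this class of controls.
\end{oss}

\section{Application to the Neumann problem}\label{sec:appl}
\begin{proof}[Proof of Corollary \ref{cor}]
We work on the canonical space of $\Pi$ and follow the usual dynamic programming argument \cite{FS}. Let $V_h(x,\alpha)$ be the cost of the control $\alpha$. By \eqref{stab}, $V_h\to V_0$ uniformly in $(x,\alpha)$, and the functions $V_0(\cdot,\alpha)$ are equicontinuous. This proves the first two assertions.

\step{1}{Dynamic programming.}
For $h>0$ the state $X^h$ is constructed path by path. Conditioning on the noise up to time $t$ gives
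\[
V_h(x,\alpha)=\E\Big[\int_0^te^{-s}l(X^h_s,\alpha_s)\,ds+e^{-t}V_h(X^h_t,\alpha^{t,\omega})\Big],
\]
where $\alpha^{t,\omega}$ is the shifted control with the past frozen. Letting $h\to0$ gives the inequality ``$\ge$'' in
\begin{equation}\label{dpp}
u(x)=\inf_\alpha\E\Big[\int_0^te^{-s}l(X_s,\alpha_s)\,ds+e^{-t}u(X_t)\Big].
\end{equation}
For the converse, partition $\Ob$ into finitely many small Borel sets. By equicontinuity, each of them has a control which is nearly optimal on the whole set. After time $t$, use the control attached to the set containing $X^h_t$. Then let $h\to0$.

By \eqref{semi}, \eqref{occeq} and H\"older's inequality, we also have $\E|X_t-x|\to0$ as $t\to0$, uniformly in $\alpha$.

\step{2}{The viscosity inequalities.}
Let $\phi\in W^{2,\infty}(\R^N)$ satisfy $\phi\ge u$ on $\Ob$ and $\phi(x_0)=u(x_0)$. By \eqref{dpp} and It\^o's formula,
\begin{equation}\label{ineq}
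\inf_\alpha\frac1t\,\E\int_0^te^{-s}\big(l+b\cdot D\phi+\cI[\phi]-\phi\big)(X_s,\alpha_s)\,ds\ge0 .
\end{equation}
If instead $\phi\le u$, the same infimum is $\le0$. We treat the case $\phi\ge u$ with $\phi\in C^2$. The other case is symmetric, because all the limits below are uniform in $\alpha$.

Let $x_0\in\Omega$. We increase $\phi$ in a thin boundary layer so that it becomes constant near $\partial\Omega$. This changes $\cI[\phi](x_0)$ arbitrarily little. It also makes $\cI[\phi]$ bounded and continuous in $\Omega$. As $t\to0$, the left side of \eqref{ineq} tends to $-H(x_0,D\phi(x_0))+\cI[\phi](x_0)-u(x_0)$. This is the required inequality.

Let $x_0\in\partial\Omega$, and suppose that $\gamma\cdot D\phi>0$ at $x_0$. Choose $r$ so that $\gamma\cdot D(\phi+|x-x_0|^2)>0$ on $\partial\Omega\cap\bar B_r(x_0)$. Replace $\phi$ by
\[
\phi+|x-x_0|^2-\chi(x)\,\vartheta(d(x)).
\]
Here $\chi$ is a smooth cut-off which is $0$ in $B_{r/2}(x_0)$ and $1$ outside $B_r(x_0)$. The function $\vartheta$ is smooth, with $\vartheta(0)=0$, $\vartheta\le r^2/4$ and $\vartheta'(0)$ large. The new function still touches $u$ from above at $x_0$, and it satisfies $\gamma\cdot D\phi>0$ on all of $\partial\Omega$. By \eqref{Iphi} and Lemma \ref{beta}, $\cI[\phi]\le C-cd^{1-\sigma}$ in $\Omega$. So the left side of \eqref{ineq} tends to $-\infty$ as $t\to0$, which is a contradiction.
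\end{proof}

\appendix
\section{Some lemmas used in the proof of Theorem \ref{main}}

\begin{lem}\label{beta}
Let $0\le h\le1$ and $x\in\Ob$, with $d(x)+h>0$. Then
\[
|\beta_h(x)|\le C(d(x)+h)^{1-\sigma},\qquad\beta_h(x)\cdot Dd(x)\ge c(d(x)+h)^{1-\sigma}-C .
\]
The function $\beta$ is continuous in $\Omega$, and $\beta_h(x)=\beta(x)$ when $h\le c_0d(x)$. Moreover $d(x)^{\sigma-1}\beta(x)\to-\gamma(\bar x)$ as $x\to\bar x\in\partial\Omega$.
\end{lem}

\begin{proof}
Censored jumps satisfy $|z|>c_0d(x)$. This gives the first bound and the identity $\beta_h=\beta$. It also gives the continuity, by dominated convergence.

The product $\beta_h\cdot Dd$ is the integral of $-p_x\cdot z$ over the censored jumps with $|z|>h$. By \eqref{zeta}, the integrand is at least $-C\min(|z|,|z|^2)$ on this set, and this function is $\mu$-integrable. If $d(x)+h$ is small, then $|p_x|\ge c$ and the set contains
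\[
\{z:\ -p_x\cdot z\ge|p_x||z|/2,\ \ C(d(x)+h)<|z|<c\}.
\]
This gives the second bound. If $d(x)+h$ is not small, the second bound follows from the first.

For the limit, substitute $z=d(x)w$. The condition for censoring then tends to $1-n(\bar x)\cdot a(\bar x)w<0$, and dominated convergence applies.
\end{proof}

\begin{lem}\label{thin}
Let $y\in\Ob$, $m>0$, $\ell,\delta\ge0$ and $0<q<\sigma$. Let $\Sigma'$ be the set of $z$ with $c_0m<|z|\le r_1$ and $|d(y+j(y,z))|\le\ell+C\delta|z|$. Then
\[
\int_{\Sigma'}|z|^q\,\mu(dz)\le Cm^{q-\sigma}\big(\min(1,\ell/m)+\delta\big).
\]
\end{lem}

\begin{proof}
By (O) and (J), the part of $\Sigma'$ in $\{r<|z|\le2r\}$ has Lebesgue measure at most $Cr^{N-1}\min(r,\ell+\delta r)$. It therefore contributes at most $Cr^{q-\sigma}(\min(1,\ell/r)+\delta)$. Sum over $r=2^ic_0m$, $i\ge0$.
\end{proof}

\begin{lem}\label{rect}
There are $r_0,t_0\in(0,1)$ with the following property. Let $x\in\Ob$ with $d(x)\le t_0$. Then $A(x)=\sigma\mu\{z:p_x\cdot z>1\}$ lies in $[c,C]$. If $f$ is a Borel function with at most linear growth, of class $C^2$ near $0$ and with $f(0)=0$, then
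\[
\Big|\PV\int_{|z|<r_0}f(\zeta_x(z))\,\mu(dz)-A(x)\,\PV\int_\R\frac{f(s)\,ds}{|s|^{1+\sigma}}\Big|\le C\int_\R\frac{|f(s)|\,ds}{|s|^\sigma(1+|s|)} .
\]
\end{lem}

\begin{proof}
For small $t_0$ we have $c\le|p_x|\le C$, which gives the bounds on $A$. Let
\[
\Theta(z)=z+(\zeta_x(z)-p_x\cdot z)\frac{p_x}{|p_x|^2},\qquad\text{so that }\ \zeta_x(z)=p_x\cdot\Theta(z).
\]
We have $\Theta(z)=z+O(|z|^2)$ and $D\Theta=\mathrm{Id}+O(|z|)$. For small $r_0$, $\Theta$ is therefore a diffeomorphism of $B_{r_0}$ onto a set containing $B_{r_0/2}$. By (M), the image under $\Theta$ of the restriction of $\mu$ to $B_{r_0}$ has a density which differs from $K(w)$ by at most
\[
C|w|^{1-N-\sigma}(1+|w|)^{-1},\qquad w\in\R^N .
\]
Under $w\mapsto p_x\cdot w$, this error is mapped to a density bounded by $C|s|^{-\sigma}(1+|s|)^{-1}$. The measure $\mu$ is mapped to $A(x)|s|^{-1-\sigma}ds$.

It remains to compare the principal values. The sets $\Theta(B_\eps)$ and $B_\eps$ differ within a shell of width $O(\eps^2)$, on which $f(p_x\cdot w)=O(\eps)$. This shell contributes $O(\eps^{2-\sigma})$. Finally, since $\mu$ is even, the principal values in $w$ and in $s$ both equal the absolutely convergent integral of $f(s)-f'(0)s$.
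\end{proof}

\begin{lem}\label{power}
Let $\theta\in(\sigma-1,1)$, $0\le\eps\le t_0/2$ and $0\le h\le c_0\eps$. Let $f_\eps=(d+\eps)^\theta$. Then
\[
\cI_h[f_\eps]-B|Df_\eps|\ge c(d+\eps)^{\theta-\sigma}-C .
\]
This holds in $\Ob$ if $h>0$, and in $\Omega$ if $h=0$.
\end{lem}

\begin{proof}
Let $\rho=d(x)+\eps$. If $\rho>t_0$, then $d(x)>t_0/2$ and all the terms are bounded. Assume $\rho\le t_0$, and put
\[
f(s)=((\rho+s)^\theta-\rho^\theta)\one_{\{s\ge-\rho\}} .
\]
For an accepted jump, the increment of $f_\eps$ is $f(\zeta_x(z))$. For a censored jump, it is $0\ge f(\zeta_x(z))$. So
\[
\cI_h[f_\eps](x)\ge\int_{h<|z|<r_0}f(\zeta_x(z))\,\mu(dz)-C .
\]
For $|z|\le h$, concavity and \eqref{zeta} give $f(\zeta_x(z))\le\theta\rho^{\theta-1}(p_x\cdot z+C|z|^2)$. The principal value over $|z|\le h$ is thus at most $C\rho^{\theta-1}h^{2-\sigma}\le C$.

We may now apply Lemma \ref{rect}. Since $|f(s)|\le|s|^\theta$ and $\sigma-1<\theta<1$, its error term is bounded. By \eqref{symb},
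\[
\cI_h[f_\eps](x)\ge A(x)\,\fc(\theta)\rho^{\theta-\sigma}-C,\qquad\fc(\theta)>0 .
\]
Finally $|Df_\eps|\le C\rho^{\theta-1}$, which is absorbed because $\sigma>1$.
\end{proof}

\end{document}
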